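\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}

\title[Restriction to parabolic subgroups]{On a Bernstein--Zelevinsky type theorem for parabolic subgroups and Speh representations}
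\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derivatives, Speh representations, twisted Jacquet modules}
\subjclass[2020]{Primary: 22E50. Secondary: 11F70, 16G20.}

\begin{document}

\begin{abstract}
We determine when an irreducible smooth representation $\sigma$ of $\GL_n(F)$, for a non-archimedean local field $F$, has finite length under a parabolic subgroup $Q$. Let $d$ be the order of the highest derivative of $\sigma$ and let $r$ be the number of blocks of $Q$. The length is finite if and only if $\frac2d+\frac1r>1$ or $Q$ has type $(n-1,1)$ or $(1,n-1)$, the latter being the case of Bernstein--Zelevinsky. In particular, a Speh representation of $\GL_{kc}(F)$ has finite length under the parabolic subgroup of type $((k-1)c,c)$ exactly when $k\le 3$ or $c=1$. This answers a question of Lapid--Mao. We also show that the germs at infinity of the functions in the $(k,c)$ model form representations of finite length, in all directions when $k \le 3$, and along the matrices $\diag(g,I_{(k-1)c})$ for every $k$.
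\end{abstract}

\maketitle

\section{Introduction}

Much of the value of a model of a representation comes from restricting its functions to a subgroup. Let $F$ be a non-archimedean local field. For Whittaker models of representations of $\GL_n(F)$, the relevant subgroup is the mirabolic subgroup, which consists of the matrices with last row $(0,\dots,0,1)$. Bernstein and Zelevinsky \cite{BZ76,BZ77} proved that every irreducible representation has finite length under this subgroup, and they described its composition factors by means of derivatives. Their theorem governs the Kirillov model, the asymptotics of Whittaker functions, and the poles of local Rankin--Selberg integrals \cite{JPSS}. Up to the center, the mirabolic subgroup is the parabolic subgroup of type $(n-1,1)$, and one may ask what happens for the other parabolic subgroups.

This question arises in the theory of $(k,c)$ models. Let $\psi$ be a non-trivial character of $F$, and let $N \subset \GL_{kc}(F)$ be the unipotent radical of the standard parabolic subgroup of type $(c^k)$. For $u \in N$, write $u_j \in \Mat_c(F)$ for its block in position $(j,j+1)$. A $(k,c)$ model realizes a representation in a space of functions satisfying
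\[
W(ug)=\psi(\tr u_1+\dots+\tr u_{k-1})\,W(g) \qquad (u \in N).
\]
The Speh representation $\Delta(\tau,c)$ attached to an irreducible generic representation $\tau$ of $\GL_k(F)$ has such a model \cite{LM,CFGoK}. These models enter the generalized doubling method \cite{CFGiK} and the Rankin--Selberg integrals of Lapid--Mao \cite{LM}. In the latter, the parabolic subgroup of type $((k-1)c,c)$ takes over the role of the one of type $(n-1,1)$.

In the introduction of \cite{LM}, Lapid and Mao list the parts of the classical theory that are missing for $c>1$. The first is a formula for the spherical function. Zelingher \cite{Zelingher} found one on the matrices $\diag(g,I_{(k-1)c})$, in terms of modified Hall--Littlewood polynomials. The other two concern all vectors and all $\tau$: they are the asymptotic behavior of the functions in the model, and an analogue of the theory of derivatives. As a test for the last one, Lapid and Mao ask whether $\Delta(\tau,c)$ has finite length under the parabolic subgroup of type $((k-1)c,c)$. They analyze in detail the case where $k=c=2$ and $\tau$ is supercuspidal.

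In this article we settle the question of finite length for every irreducible representation $\sigma$ of $\GL_n(F)$ and every parabolic subgroup $Q$. Let $d$ be the order of the highest derivative of $\sigma$, and let $r$ be the number of blocks of $Q$. Theorem~\ref{thm:main} states that, unless $Q$ has type $(n-1,1)$ or $(1,n-1)$,
\[
\sigma|_Q \text{ has finite length} \quad\Longleftrightarrow\quad \frac1d+\frac1d+\frac1r>1 .
\]
The inequality says that the star with arms $d,d,r$ is a Dynkin diagram. So there are exactly two families beyond the classical one: $d\le2$ with $Q$ arbitrary, and $d=3$ with $Q$ maximal, which corresponds to $E_6$. For $\Delta(\tau,c)$ we have $d=k$. Hence, for $c>1$, the answer to the question of Lapid--Mao is positive for $k\le3$ and negative for $k\ge4$, whatever $\tau$ is.

We also obtain results on asymptotics; see Theorem~\ref{thm:speh}. The classical asymptotic expansion of Whittaker functions expresses the fact that their germs at infinity form finite-dimensional spaces. For $k\le 3$ and all $c$, we show that the germs of $(k,c)$ functions form representations of finite length. This range is larger than the one reached by spherical varieties, which is $k \le 2$ or $(k,c)=(3,2)$. For every $k$, the same finiteness holds along the matrices considered in \cite{Zelingher}, with no assumption of being unramified.

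Restrictions to parabolic subgroups have been studied from several directions. Prasad \cite{Prasad} studied the twisted Jacquet modules for the subgroup of type $(2,2)$ in $\GL_4(F)$, and Harshitha--Venketasubramanian \cite{HV} described those of principal series of $\GL_{2n}(F)$. Ito \cite{Ito} used the model of Lapid--Mao with $k=2$ to study branching laws. Versions of the Bernstein--Zelevinsky filtration for maximal parabolic subgroups are given by Balasubramanian--Kaipa--Khurana \cite{BKK} over finite fields and by Wu--Zhang \cite{WZ} over archimedean fields. Liu--Prasad \cite{LP} study restrictions to unipotent and Borel subgroups. To our knowledge, the classification above is new. Its thresholds have geometric counterparts in the work of Magyar--Weyman--Zelevinsky \cite{MWZ} and Boos \cite{Boos}; see Remark~\ref{rem:geometry}.

For finiteness, we remove one Jordan block at a time from the character defining a twisted Jacquet module, and use the bound on $d$ to limit how the block can be prolonged. For infiniteness, we construct a unipotent subgroup of $Q$ and a character for which every $Q$-module of finite length has finite-dimensional coinvariants, and we then produce infinitely many independent functionals on the coinvariants of $\sigma$. The first step adapts the Mackey theory for unit groups of algebras used by Boyarchenko \cite{Boyarchenko} and Andr\'e--Dias \cite{AD}. The second refines the method of detecting characters in the Bernstein--Zelevinsky filtration, for which see \cite{LP}. The proofs work in any characteristic. We do not determine the germs of $(k,c)$ functions in all directions when $k\ge4$. We only show that a twisted Jacquet module that maps onto them can have infinite length.

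\section{Preliminaries}

All representations are smooth and complex. We write $\len_H(\pi)$ for the length of a representation $\pi$ of $H$. For a unipotent group $U$ and a character $\theta$ of $U$, we write $\pi_{U,\theta}$ for the coinvariants; this functor is exact. Compact induction is denoted by $\ind$. We suppress modulus characters, since they are trivial on unipotent groups and affect neither length nor vanishing.

\subsection{Sheaves}

We recall some facts from \cite[\S\S1, 2, 5, 6]{BZ76}. Let $Y$ be a finite-dimensional $F$-vector space. A representation $\pi$ of the additive group $Y^*$ is the space of compactly supported sections of an $\ell$-sheaf on $Y$. We say briefly that $\pi$ is a sheaf on $Y$. The stalk $\pi_y$ is the space of coinvariants for the character $\lambda\mapsto\psi(\lambda(y))$. More generally, the coinvariants for a character of a subspace of $Y^*$ are the sections over the affine subspace of all $y$ extending this character. Stalks are exact, and a sheaf whose stalks vanish is zero. Restriction to a closed subset is surjective, and its kernel consists of the sections over the complement.

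Suppose that the sheaf is equivariant for a $\sigma$-compact $\ell$-group $H$. The sections over a locally closed orbit $Hy$ form the representation $\ind_{H_y}^H\pi_y$. The orbits of the $F$-points of a linear algebraic group under an algebraic action are locally closed. If $H=U$ is unipotent, then
\begin{equation}\label{eq:shapiro}
\big(\ind_{U_y}^U\pi_y\big)_{U,\theta}\cong(\pi_y)_{U_y,\theta}.
\end{equation}

\begin{lemma}\label{lem:length}
Let $\pi$ be an $H$-equivariant sheaf on $Y$.
\begin{enumerate}
\item If $Hy$ is locally closed, then $\len_{H_y}(\pi_y)\le\len_H(\pi)$.
\item Suppose that every $H$-subrepresentation of $\pi$ is a subsheaf, and that the stalks vanish outside $Hy_1\cup\dots\cup Hy_s$. Then $\len_H(\pi)\le\sum_i\len_{H_{y_i}}(\pi_{y_i})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\ind_{H_y}^H\pi_y$ is a subquotient of $\pi$, and that compact induction is exact and faithful. For (2), note that a non-zero subquotient of $\pi$ has a non-zero stalk at some $y_i$.
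\end{proof}

\subsection{Derivatives}

Let $V$ be a vector space of dimension $n$. We identify $\GL_n(F)$ with $\GL(V)$ by letting $g$ act on row vectors by $v\mapsto vg^{-1}$. The mirabolic subgroup is then the stabilizer of a non-zero vector.

Let $\sigma$ be a representation of $\GL(V)$ of finite length. By \cite[\S5]{BZ76} and \cite[\S\S3--4]{BZ77}, its restriction to the mirabolic subgroup has finite length, and so do its derivatives $\sigma^{(j)}=\Psi^-(\Phi^-)^{j-1}\sigma$. In particular, its coinvariants for any character of a maximal unipotent subgroup are finite-dimensional, since they are iterated derivatives. If $n \geq 1$ and $\sigma\neq0$, then some $\sigma^{(j)}$ with $j\ge1$ is non-zero. We let $d(\sigma)$ be the largest such $j$, and put $d(\sigma)=0$ otherwise. The following fact is standard.

\begin{lemma}\label{lem:commute}
The semisimplification of an iterated derivative $\sigma^{(j_1)\cdots(j_s)}$ does not depend on the order of $j_1,\dots,j_s$. In particular, $d(\sigma^{(j)})\le d(\sigma)$.
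\end{lemma}
\begin{proof}
The Grothendieck ring of the groups $\GL_n(F)$ is a polynomial ring in the segment representations $\langle\Delta\rangle$ \cite[Corollary 7.5]{Zelevinsky}. The map $D_t\colon\sigma\mapsto\sum_{j \geq 0} t^j\sigma^{(j)}$ is a ring homomorphism \cite[\S4]{BZ77}. By \cite[Theorem 3.5]{Zelevinsky}, we have $D_t\langle\Delta\rangle=\langle\Delta\rangle+t^e\langle\Delta^-\rangle$. Here $\Delta$ consists of cuspidal representations of $\GL_e(F)$, and $\Delta^-$ is $\Delta$ without its last term. Thus $D_t$ and $D_{t'}$ commute on the generators, and hence everywhere.
\end{proof}

\subsubsection{Chains}\label{sec:chains}
We need a coordinate-free form of the functors $\Phi^-$ and $\Psi^-$. A \emph{chain} is a linearly independent sequence $\bv=(v_1,\dots,v_l)$ in $V$. Write $V/\bv$ for $V/\langle v_1,\dots,v_l\rangle$, and put
\[
R_\bv=\{g\in\GL(V) : gv_t-v_t\in\langle v_1,\dots,v_{t-1}\rangle\text{ for all }t\},\qquad
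\psi_\bv(g)=\psi\Big(\sum_{t<l}g_{t,t+1}\Big),
\]
where $g_{t,t+1}$ is the coefficient of $v_t$ in $gv_{t+1}$. These depend on each $v_t$ only modulo its predecessors. The group $R_\bv$ maps onto the mirabolic subgroup of $\GL(V/\langle v_1,\dots,v_{l-1}\rangle)$ that fixes $v_l$. Through this map we define the $R_\bv$-module
\[
\sigma[\bv]=\psi_\bv\otimes(\Phi^-)^{l-1}\sigma .
\]
For $l=1$, this is the restriction of $\sigma$ to the stabilizer of $v_1$. It is zero if $l>d(\sigma)$.

Let $v\otimes\lambda$ denote the endomorphism $y\mapsto\lambda(y)v$. The elements $1+v_l\otimes\lambda$, for $\lambda\in(V/\bv)^*$, make $\sigma[\bv]$ an $R_\bv$-equivariant sheaf on $V/\bv$. By the definition of $\Phi^-$ and $\Psi^-$, its stalks are
\begin{equation}\label{eq:stalks}
\sigma[\bv]_w=\sigma[\bv,w]\quad(w\ne0),\qquad \sigma[\bv]_0=\psi_\bv\otimes\sigma^{(l)},
\end{equation}
where $R_\bv$ acts on $\sigma^{(l)}$ through $\GL(V/\bv)$.

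\subsection{Twisted Jacquet modules}\label{sec:twisted}

Let $V=\bigoplus_i V_i$ be $\mathbb{Z}$-graded, and let $X\in\End(V)$ have degree one. Put
\[
N=\{u : (u-1)V_i\subset V_{<i}\text{ for all }i\},\qquad \theta_X(u)=\psi(\tr X(u-1)),\qquad \sigma_X=\sigma_{N,\theta_X}.
\]
The group $H=\Aut(X)$ of graded automorphisms commuting with $X$ acts on $\sigma_X$.

For a homogeneous vector $v$, let $|v|=\dim F[X]v$. The graded $F[X]$-module $V$ is a direct sum of \emph{strings} $F[X]v$, and the Krull--Schmidt theorem holds. Suppose that $V_i=0$ for $i<1$, and let $v\in V_1$ with $|v|=l$. The graded module homomorphisms $V\to F[X]v$ are exactly the maps
\begin{equation}\label{eq:T}
T_{v,\lambda}=\sum_{t=1}^l X^{t-1}v\otimes(\lambda\circ X^{l-t}),\qquad\lambda\in V_l^*.
\end{equation}
Here $\lambda$ is extended by zero to the other degrees. Choosing $\lambda(X^{l-1}v)=1$ shows that $F[X]v$ is a direct summand. Therefore the $H$-orbit of $v\in V_1$ is determined by $|v|$.

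Call a chain $\bv=(v_1,\dots,v_l)$ of homogeneous vectors \emph{adapted} if, for each $t<l$, either $v_{t+1}=Xv_t$, or else $Xv_t\in\langle v_1,\dots,v_t\rangle$ and $\deg v_{t+1}\le\deg v_t$. Call it \emph{closed} if moreover its span is $X$-stable. In that case $X$ induces an operator $\bar X$ on $V/\bv$, and we compute $|w|$ for $w\in V/\bv$ using $\bar X$. For an adapted chain, put
\[
\sigma_X[\bv]=\sigma[\bv]_{N\cap R_\bv,\theta_X},\qquad H_\bv=H\cap R_\bv .
\]
If $v$ has the lowest degree occurring in $V$, then $N$ fixes $v$, so $\sigma_X[v]$ is the restriction of $\sigma_X$ to $H_v$.

\begin{lemma}\label{lem:step}
Let $\bv$ be an adapted chain of length $l$. Put $i=\deg v_l$ and $\bar V=V/\bv$.
\begin{enumerate}
\item If $\bv$ is not closed, then $H_\bv=H_{\bv,Xv_l}$ and $\sigma_X[\bv]\cong\sigma_X[\bv,Xv_l]$.
\item Suppose that $\bv$ is closed, and that $\sigma_X[\bv,w]=0$ for all non-zero homogeneous $w\in\bar V$ of degree less than $i$. Then $\sigma_X[\bv]$ is an $H_\bv$-equivariant sheaf on $\bar V_i$. Its stalk is $\sigma_X[\bv,w]$ at $w\ne0$, and $\psi_\bv \otimes (\sigma^{(l)})_{\bar X}$ at $0$.
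\item In the situation of \textup{(2)}, suppose that the lowest degree is $1$ and that $\bv$ ends with $v,Xv,\dots,X^{i-1}v$, where $v\in V_1$ and $X^iv=0$. Then every $H_\bv$-subrepresentation of $\sigma_X[\bv]$ is a subsheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $1+v_l\otimes\lambda$ lies in $N$ exactly when $\lambda$ vanishes on $\bar V_{\le i}$. The value of $\theta_X$ on it is $\psi(\lambda(Xv_l))$. So the coinvariants of $\sigma[\bv]$ for these elements are the sections over $Xv_l+\bar V_{\le i}$. The group $N\cap R_\bv$ maps onto the group $\bar N$ attached to the grading of $\bar V$. The $\bar N$-orbit of a non-zero $w\in\bar V_j$ is $w+\bar V_{<j}$.

If $\bv$ is not closed, then $Xv_l+\bar V_{\le i}$ is a single orbit, and $H_\bv$ fixes $Xv_l$ in $\bar V$. Now (1) follows from \eqref{eq:shapiro} and \eqref{eq:stalks}.

Suppose that $\bv$ is closed. For each $j \le i$, the projection $\bar V_{\le j}\to\bar V_j$ is $\bar N$-invariant. Hence the coinvariants of the sections over $\bar V_{\le j}$ form a sheaf on $\bar V_j$. By \eqref{eq:shapiro}, its stalk at $w\ne0$ is $\sigma_X[\bv,w]$. Its stalk at $0$ consists of the coinvariants of the sections over $\bar V_{<j}$. By the hypothesis and descending induction on $j$, the stalk at $0\in\bar V_i$ consists of the coinvariants of $\psi_\bv\otimes\sigma^{(l)}$.

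It remains to check that $\theta_X=\psi_\bv\,\theta_{\bar X}$ on $N\cap R_\bv$. The trace of $X(u-1)$ on the span of $\bv$ is the sum of the $u_{t,t+1}$ over those $t$ with $v_{t+1}=Xv_t$. For the other $t$ we have $\deg v_{t+1}\le\deg v_t$, so $u_{t,t+1}=0$. This proves (2).

For (3), let $\lambda\in\bar V_i^*$. The element $1+T_{v,\lambda}$ lies in $H_\bv$, and it acts on $\sigma[\bv]$ as $1+v_l\otimes\lambda$ does. These operators define the sheaf structure in (2).
\end{proof}

Suppose that $d(\sigma)\le d$. Let $\bv$ be closed of length $l$, and let $w\in V/\bv$ be non-zero and homogeneous, of degree at most $\deg v_l$. We prolong $(\bv,w)$ to a closed chain by part (1) and apply part (2). Up to a twist by a character, this gives
\begin{equation}\label{eq:overflow}
\sigma_X[\bv,w]\cong
\begin{cases}
0&\text{if } l+|w|>d,\\
(\sigma^{(d)})_{X'}&\text{if } l+|w|=d,
\end{cases}
\end{equation}
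where $X'$ is the operator induced on $(V/\bv)/F[\bar X]w$.

\subsection{Speh representations and germs of \texorpdfstring{$(k,c)$}{(k,c)} functions}\label{sec:speh}

Let $k\ge2$, and let $\tau$ be an irreducible generic representation of $\GL_k(F)$. Following \cite{LM}, we let $\Delta(\tau,c)$ be the irreducible representation whose Zelevinsky multisegment consists of the segments of length $c$ centered at the members of the cuspidal support of $\tau$. By \cite[Theorem 8.1]{Zelevinsky}, its highest derivative has order $k$ and is a twist of $\Delta(\tau,c-1)$. Hence $d(\Delta(\tau,c))=k$, and the iterated derivative of orders $(k,\dots,k)$ is non-zero.

Let $LN$ be the standard parabolic subgroup of type $(c^k)$. For $Y\in\Mat_c(F)^{k-1}$, put $\psi_Y(u)=\psi(\sum_j\tr Y_ju_j)$, and let $L_Y$ be the stabilizer of $\psi_Y$ in $L$. Define
\[
p\colon L\to\Mat_c(F)^{k-1},\qquad p(\diag(g_1,\dots,g_k))=(g_2^{-1}g_1,\dots,g_k^{-1}g_{k-1}).
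\]
A function $W$ in the $(k,c)$ model satisfies
\begin{equation}\label{eq:equivariance}
W(mu)=\psi_{p(m)}(u)\,W(m)\qquad(m\in L,\ u\in N).
\end{equation}
Thus $W(m)$ vanishes when $p(m)$ is large, and the problem of asymptotics concerns the behavior of $W(m)$ as $p(m)$ tends to a tuple $Y$ with a singular entry.

Let $\mathcal G_Y$ be the quotient of the $(k,c)$ model by the functions that vanish on $p^{-1}(\Omega)$ for some neighborhood $\Omega$ of $Y$. This is the \emph{space of germs} at $Y$, and $L_Y$ acts on it by right translation. The value $\psi_{Y}(u)$ is locally constant in $Y$. So \eqref{eq:equivariance} shows that $\mathcal G_Y$ is a quotient of $\Delta(\tau,c)_{N,\psi_Y}$.

To match Section~\ref{sec:twisted}, give the $j$-th block of row vectors the degree $k+1-j$. Then $\psi_Y=\theta_X$ and $L_Y=\Aut(X)$, where $X\colon V_{k-j}\to V_{k+1-j}$ is right multiplication by $-Y_j$.

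\section{Main result}

\begin{theorem}\label{thm:main}
Let $\sigma$ be an irreducible representation of $\GL_n(F)$ and put $d=d(\sigma)$. Let $Q$ be a parabolic subgroup with $r$ blocks. Then $\sigma|_Q$ has finite length if and only if $Q$ has type $(n-1,1)$ or $(1,n-1)$, or
\[
\frac2d+\frac1r>1 .
\]
\end{theorem}

We prove two propositions for each direction, and assemble them in Section~\ref{sec:proof}.

\subsection{Finite length}

\begin{proposition}\label{prop:borel}
If $\sigma$ has finite length and $d(\sigma)\le2$, then $\sigma$ has finite length under a Borel subgroup $B$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $v$ span the $B$-stable line. Then $\sigma=\sigma[v]$ is a $B_v$-equivariant sheaf on $V/Fv$. Its subrepresentations are subsheaves, since $B_v$ contains the elements $1+v\otimes\lambda$. The group $B_v$ maps onto a Borel subgroup of $\GL(V/Fv)$, so it has finitely many orbits.

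The stalk at $0$ is $\sigma^{(1)}$. Since $d(\sigma)\le2$, the stalk at $w\neq0$ is $\psi_{v,w}\otimes\sigma^{(2)}$. The stabilizer of $w$ maps onto a Borel subgroup of $\GL(V/\langle v,w\rangle)$, as one sees by including $w$ in a basis adapted to the flag. By Lemma~\ref{lem:commute} and induction, all stalks have finite length. Now apply Lemma~\ref{lem:length}(2).
\end{proof}

\begin{proposition}\label{prop:twisted}
Let $V$ and $X$ be as in Section~\ref{sec:twisted}. Let $d\ge2$, and let $\sigma$ have finite length with $d(\sigma)\le d$. Assume one of the following:
\begin{enumerate}
\item[(i)] $d=3$;
\item[(ii)] $V=V_1\oplus\dots\oplus V_d$, the maps $X\colon V_j\to V_{j+1}$ are surjective for $1 \le j\le d-2$, and $\dim V_1\le\dim V_{d-1}+1$.
\end{enumerate}
Then $\sigma_X$ has finite length under $H=\Aut(X)$.
\end{proposition}
\begin{proof}
For $V=0$ the space $\sigma_X$ is finite-dimensional. For $V\ne0$ we prove the following stronger claim, by induction on $\dim V$.

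\smallskip
\emph{Let $v\ne0$ be a homogeneous vector of the lowest degree, with $|v|$ as small as possible. Then $\sigma_X$ has finite length under $H_v$.}
\smallskip

By Lemma~\ref{lem:commute}, the induction hypothesis applies to the derivatives of $\sigma$. In case (i), we shift the grading so that the lowest degree is $1$. In case (ii), if $V_1=0$ then $V=V_d$, and the claim is the theorem of Bernstein--Zelevinsky. So we may assume that $v\in V_1$.

Put $l=|v|$, $\bv=(v,Xv,\dots,X^{l-1}v)$ and $\bar V=V/\bv$. The span of $\bv$ is a direct summand, so $H_v=H_\bv$ maps onto $\Aut(\bar X)$. In case (ii), every string in a decomposition of $V$ begins in degree $1$ or $d$. Among those beginning in degree $1$, at most one has length less than $d-1$. Hence $\bar X\colon\bar V_j\to\bar V_{j+1}$ is bijective for $1 \le j\le d-2$, and $\bar V$ again satisfies (ii). In both cases, $(\sigma^{(l)})_{\bar X}$ therefore has finite length under $H_v$.

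By Lemma~\ref{lem:step}(1), we have $\sigma_X\cong\sigma_X[\bv]$. This is zero if $l>d$, and it is a twist of $(\sigma^{(d)})_{\bar X}$ if $l=d$. Assume from now on that $l<d$.

\smallskip
\emph{Case 1: \textup{(i)} holds and $l=1$.} Let $\bu$ be a chain of $m\le2$ vectors in $V_1\cap\ker X$. We show, first for $m=2$ and then for $m=1$, that $\sigma_X[\bu]$ has finite length under $H_\bu$.

By Lemma~\ref{lem:step}, $\sigma_X[\bu]$ is a sheaf on $(V/\bu)_1$, and its subrepresentations are subsheaves. The group $H_\bu$ maps onto the automorphism group of $V/\bu$, so it has finitely many orbits on this space. The stalk at $0$ has finite length by induction. Consider the stalk at $w\ne0$. If $m+|w|<3$, then $m=|w|=1$, and the stalk is covered by the case $m=2$. If $m+|w|>3$, the stalk is zero by \eqref{eq:overflow}. If $m+|w|=3$, it is a twist of $(\sigma^{(3)})_{X'}$. As $w$ generates a direct summand of $V/\bu$, its stabilizer maps onto $\Aut(X')$, so this stalk has finite length by induction. Lemma~\ref{lem:length}(2) completes this case.

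\smallskip
\emph{Case 2: \textup{(ii)} holds, or \textup{(i)} holds and $l=2$.} Here we have
\begin{equation}\label{eq:injective}
\bar X^{d-1-j}\text{ is injective on }\bar V_j\qquad(1\le j\le l).
\end{equation}
Under (ii) this was shown above, and under (i) it follows from the minimality of $l$. Thus a non-zero $w\in\bar V_j$ has $|w|\ge d-j$. For $j<l$, we get $\sigma_X[\bv,w]=0$ from \eqref{eq:overflow}.

By Lemma~\ref{lem:step}, $\sigma_X$ is now a sheaf on $\bar V_l$, and its $H_v$-subrepresentations are subsheaves. We have already treated the stalk at $0$. The stalk at $w\ne0$ vanishes unless $|w|=d-l$. In that case it is a twist of $(\sigma^{(d)})_{X'}$, where $X'$ acts on $V'=\bar V/F[\bar X]w$. There are two kinds of such $w$.

First suppose that $w\notin\bar X^{l-1}\bar V_1$. This can only occur under (i), and then $w$ lies in the kernel of $\bar X$ but not in its image. So $Fw$ is a direct summand of $\bar V$. These vectors form a single orbit, and the stabilizer of $w$ maps onto $\Aut(X')$. The stalk has finite length by induction.

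Next suppose that $w=\bar X^{l-1}v'$ with $v'\in\bar V_1$. Then $|v'|=d-1$, so these vectors also form a single orbit. Write $\bar V=F[\bar X]v'\oplus C$. Then $V'=S'\oplus C$, where $S'$ is a string of length $l-1$ generated by the image of $v'$. If (ii) holds for $V$, then it holds for $V'$. If $l=1$, then $V'=C$, the stabilizer of $w$ maps onto $\Aut(X')$, and induction applies.

Let $l>1$. By \eqref{eq:injective}, the image of $v'$ has minimal length among the non-zero vectors of $V'_1$. So, by the inductive claim, it suffices to lift every automorphism of $V'$ fixing $v'$ to an automorphism of $\bar V$ fixing $v'$. By \eqref{eq:T}, the former are given by pairs in $\Aut(C)\times C_{l-1}^*$ and the latter by pairs in $\Aut(C)\times C_{d-1}^*$. The map between them is
\[
(\gamma,\lambda)\longmapsto(\gamma,\lambda\circ\bar X^{d-l}).
\]
It is surjective by \eqref{eq:injective} with $j=l-1$.

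Thus at most three orbits carry non-zero stalks, and each stalk has finite length. Lemma~\ref{lem:length}(2) proves the claim.
\end{proof}

\subsection{Infinite length}\label{sec:infinite}

Fix a basis $e_1,\dots,e_n$ of $V$, and divide it into \emph{strings}, each of the form $e_i,e_{i+1},\dots,e_j$. Call the matrix unit $E_{i,i+1}$ an \emph{edge} if $e_i$ and $e_{i+1}$ lie in the same string. For $y\in\End(V)$, let $f(y)$ be the sum of the entries of $y$ at the edges.

Give $e_i$ the weight $-i$, so that $E_{ij}$ has weight $j-i$. In this subsection, ``homogeneous'' refers to weights. Let $\partial$ be the derivation with $\partial E_{ij}=(j-i)E_{ij}$. The functional $f$ vanishes in all weights other than $1$, so $f\circ\partial=f$. For invertible $u$, put
\[
\phi(u)=f(u^{-1}\partial u),\qquad\theta(u)=\psi(\phi(u)).
\]
If $J$ is a homogeneous nilpotent subalgebra with $f([J,J])=0$, then $\theta$ is a character of $1+J$. Indeed, for $u,g\in1+J$ and $y=u^{-1}\partial u\in J$, we have
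\[
\phi(ug)-\phi(u)-\phi(g)=f(g^{-1}yg-y)=f([g^{-1}y,g-1])=0.
\]

\begin{proposition}\label{prop:test}
Let $A\subset\End(V)$ be a homogeneous unital subalgebra containing the edges. Let $I$ be a homogeneous nilpotent two-sided ideal of $A$ with $f([A,I])=0$. Then there is a homogeneous nilpotent subalgebra $J \subset A$, containing $I$ and the edges, with $f([J,J])=0$ and with the following property. If $\pi$ is a representation of $A^\times$ of finite length on which $1+I$ acts by $\theta$, then $\pi_{1+J,\theta}$ is finite-dimensional.
\end{proposition}
\begin{proof}
We first describe $\bar A=A/\rad A$. Choose a maximal chain of homogeneous $A$-submodules of $V$, and let $S$ be one of its quotients. The weight spaces of $S$ are lines, and each is carried to any other by a homogeneous element of $A$. An element carrying the lowest weight line to the highest one acts as a multiple of a matrix unit. Multiplying it on both sides by homogeneous elements gives all matrix units, so $A$ maps onto $\End(S)$. It follows that $\rad A$ is the common annihilator of these quotients, and so it is homogeneous. Moreover, $\bar A$ is a product of matrix algebras over $F$, and its part of positive weight is the product of the strictly triangular subalgebras.

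We now use induction on $\dim A/I$.

Suppose that $I=\rad A$. Take $J=I+A_{>0}$, where $A_{>0}$ is the part of positive weight. This is a nilpotent subalgebra containing the edges. We have $f([J,J])=0$, because $[A_{>0},A_{>0}]$ has weights at least $2$. By Wedderburn's theorem, $A^\times\cong\bar A^\times\ltimes(1+I)$. As $1+I$ acts by scalars, $\pi$ has finite length under $\bar A^\times$, which is a product of general linear groups. The group $1+J$ meets $\bar A^\times$ in a maximal unipotent subgroup. Hence $\pi_{1+J,\theta}$ is finite-dimensional.

Suppose that $I\neq\rad A$. The elements of $\rad A/I$ that are killed by $\rad A$ on both sides form a non-zero homogeneous $\bar A$-bimodule. Choose in it a homogeneous $x\ne0$ with $x=exe'$, where $e,e'$ are diagonal matrix units of $\bar A$. If $e$ and $e'$ lie in the same simple factor, we multiply $x$ by a matrix unit to arrange that $e=e'$. Let $I'$ be the preimage of $\bar Ax\bar A$ in $A$. It is a homogeneous nilpotent ideal, and $I'^2\subset I$.

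We claim that $f([I',I'])=0$. The alternating form $\omega(y,z)=f([y,z])$ on $I'$ descends to $I'/I$. Since $I'^2\subset I$ and $f([A,I])=0$, it satisfies
\[
\omega(ayb,z)=\omega(y,bza)\qquad(a,b\in A).
\]
So it suffices to show that $\omega(x,z)=0$ for all $z \in I'/I$. We have $\omega(x,z)=\omega(x,e'ze)$. The element $e'ze$ lies in $(e'\bar Ae)\,x\,(e'\bar Ae)$, which is $0$ or $Fx$. This proves the claim.

Put $A'=\{a\in A:f([a,I'])=0\}$. This is a homogeneous subspace containing $1$ and $I'$. It is a subalgebra, since $f(aby)=f(bya)=f(yab)$ for $a,b\in A'$ and $y\in I'$. It also contains every edge $E$. Indeed, $f([E,y])$ depends only on the component of $y \in I'$ of weight zero. That component is diagonal and nilpotent, so it vanishes. Thus $(A',I')$ satisfies the hypotheses of the proposition, and $\dim A'/I'<\dim A/I$. It remains to prove that $\pi_{1+I',\theta}$ has finite length under $A'^\times$.

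For $g\in A^\times$, write $f^g(y)=f(gyg^{-1})$. Then $f^g=f$ on $I$, and $f^g([I',I'])=0$. Let $u=1+y$ with $y\in I'$, and put $a=g^{-1}\partial g\in A$. By the Leibniz rule,
\[
\phi(gug^{-1})=f^g\big(u^{-1}\partial u+[u^{-1}a,y]\big).
\]
We have $u^{-1}\partial u\equiv\partial y$ modulo $I$, and $u^{-1}a\equiv a$ modulo $I'$. Also $g(\partial y+[a,y])g^{-1}=\partial(gyg^{-1})$. Using $f\circ\partial=f$, we obtain
\begin{equation}\label{eq:coadjoint}
\phi(gug^{-1})-\phi(u)=f^g(\partial y+[a,y])-f(\partial y)=f^g(y)-f(y).
\end{equation}

The quotient $(1+I')/(1+I)$ is the vector group $I'/I$. So $\pi$ is a sheaf on the affine space of functionals $f'$ on $I'$ that agree with $f$ on $I$. The point $f'$ corresponds to the character $u\mapsto\theta(u)\psi((f'-f)(u-1))$. By \eqref{eq:coadjoint}, the group $A^\times$ acts on this space by $f'\mapsto f'^g$. This action is algebraic, and the stabilizer of $f$ is $A'^\times$. By Lemma~\ref{lem:length}(1), the stalk $\pi_{1+I',\theta}$ has finite length under $A'^\times$.
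\end{proof}

Now let $0 = W_0 \subset W_1\subset\dots\subset W_r=V$ be a flag in which each $W_j$ is spanned by basis vectors. Let $\mathfrak q$ be the algebra of endomorphisms preserving it. The \emph{block} of a basis vector is the least $j$ such that it lies in $W_j$. Assume that the blocks weakly increase along each string, so that $\mathfrak q$ contains the edges. We say that two strings \emph{overlap} if the first vector of each lies in a strictly earlier block than the last vector of the other.

\begin{proposition}\label{prop:functionals}
Suppose that the strings are grouped into \emph{rows}, where each row is a single string or a pair of overlapping strings, and at least one row is a pair. Let $j_1,\dots,j_s$ be the numbers of basis vectors in the rows. Let $\sigma$ have finite length, with $\sigma^{(j_1)\cdots(j_s)}\ne0$. Let $J\subset\mathfrak q$ be a homogeneous nilpotent subalgebra containing the edges, with $f([J,J])=0$. Then $\sigma_{1+J,\theta}$ is infinite-dimensional.
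\end{proposition}
\begin{proof}
We first reorder the basis as $v_1,\dots,v_n$, one row at a time. Once $v_1,\dots,v_t$ are chosen, put
\[
J_t=\{x\in J:xv_i\in\langle v_1,\dots,v_{i-1}\rangle\text{ for all }i\le t\},\qquad U_t=1+J_t.
\]
Suppose that $v_1,\dots,v_m$ form a union of rows, with $0 \le m<n$. The algebra $J_m$ is homogeneous and nilpotent. Its common kernel on $V/\langle v_1,\dots,v_m\rangle$ is therefore non-zero and homogeneous, so it contains one of the remaining basis vectors. That vector is the first one in its string, because $J_m$ contains the edges of all remaining strings. We list this string next, followed by its partner if it has one. By construction, $U_{m+1}=U_m$ whenever $v_{m+1}$ begins a row.

Let $\rho$ be the iterated derivative of $\sigma$ whose orders are the sizes of the rows, in this new order. It is non-zero by Lemma~\ref{lem:commute}. Write matrix entries in the basis $v_1,\dots,v_n$, and define a character of $U_n$ by
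\[
\chi(u)=\psi\Big(\sum u_{t,t+1}\Big),
\]
where the sum is over those $t$ for which $v_t$ and $v_{t+1}$ lie in the same row.

We claim that $\chi=\theta$ on $U_n$. For $u\in U_n$, the matrix $u$ is upper unitriangular and $\partial u$ is strictly upper triangular. So $u^{-1}\partial u$ and $\partial u$ have the same superdiagonal. Hence $\phi(u)$ is the sum of the $u_{t,t+1}$ over those $t$ for which $v_t$ and $v_{t+1}$ lie in the same string. For the other terms in $\chi$, the vector $v_t$ ends a string and $v_{t+1}$ begins an overlapping one. Then $u_{t,t+1}=0$, because $u$ preserves the flag. This proves the claim.

Next we construct a surjection $\sigma_{1+J,\theta}\to\rho$. The group $1+J=U_1$ fixes $v_1$, so we may start from $\sigma[v_1]$. Suppose that $v_t$ and $v_{t+1}$ lie in the first row. By Section~\ref{sec:chains}, $\sigma[v_1,\dots,v_t]$ is a $U_t$-equivariant sheaf on $V/\langle v_1,\dots,v_t\rangle$. The orbit of $v_{t+1}$ is the affine subspace $v_{t+1}+J_tv_{t+1}$, which is closed, and its stabilizer is $U_{t+1}$. Restricting to this orbit and using \eqref{eq:shapiro} and \eqref{eq:stalks}, we get a surjection
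\begin{equation}\label{eq:surjection}
\sigma[v_1,\dots,v_t]_{U_t,\theta}\longrightarrow\sigma[v_1,\dots,v_{t+1}]_{U_{t+1},\theta}.
\end{equation}
When the first row $\bv=(v_1,\dots,v_m)$ is exhausted, we restrict to the closed orbit $\{0\}$ instead. This gives a surjection onto $(\psi_\bv\otimes\sigma^{(m)})_{U_m,\theta}$. The group $U_m=U_{m+1}$ acts on $\sigma^{(m)}$ through the mirabolic subgroup fixing $v_{m+1}$. So we can repeat the procedure with $\sigma^{(m)}$ and the second row, carrying along the character $\psi_\bv$. After the last row we arrive at $(\chi\otimes\rho)_{U_n,\theta}=\rho$.

Finally, fix a row that consists of two strings, and let $v_{t+1}$ be the first vector of its second string. Multiply all vectors of that string by a scalar $z\in F^\times$. This changes neither the groups $U_i$ nor the character $\chi$ of $U_n$, so the construction applies for every $z$. The steps before $v_{t+1}$ is adjoined do not depend on $z$. Since $U_t$ is unipotent, the vectors $zv_{t+1}$ lie in pairwise distinct closed $U_t$-orbits. At the step \eqref{eq:surjection} for $v_{t+1}$, we may therefore restrict to the disjoint union of any finite number $h$ of these orbits. Continuing on each of them separately gives a surjection $\sigma_{1+J,\theta}\to\rho^{\oplus h}$. As $h$ is arbitrary, the proposition follows.
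\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A representation that has finite length under a subgroup of $Q$ has finite length under $Q$. So the type $(n-1,1)$ follows from the theorem of Bernstein--Zelevinsky. The type $(1,n-1)$ follows from it by applying $g\mapsto{}^tg^{-1}$. The inequality in the theorem holds exactly when $r=1$, or $d\le2$, or $(d,r)=(3,2)$. The first case is trivial, and the second follows from Proposition~\ref{prop:borel}.

Let $(d,r)=(3,2)$. Choose a grading $V=V_1\oplus V_2$ such that $Q$ is the stabilizer of $V_1$. The unipotent radical $N$ of $Q$ is abelian, and it makes $\sigma$ a $Q$-equivariant sheaf on $\Hom(V_1,V_2)$ whose subrepresentations are subsheaves. The orbits are given by the rank, and the stalk at $X$ is $\sigma_X$. By Proposition~\ref{prop:twisted}(i) and Lemma~\ref{lem:length}(2), $\sigma|_Q$ has finite length.

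For the converse, there are two cases: either $r=2$, both blocks have size at least $2$, and $d\ge4$; or $r\ge3$ and $d\ge3$. In the second case we may enlarge $Q$ and assume that $r=3$. Since $\sigma^{(d)}\ne0$, there is a composition $(d,j_2,\dots,j_s)$ of $n$ whose iterated derivative is non-zero. Choose a basis adapted to the flag of $Q$. We first form a pair of overlapping strings out of $d$ basis vectors.

Suppose that $r=2$. As $4\le d\le n$, we can choose $d$ basis vectors with at least two in each block. Divide them into two strings, each of which meets both blocks.

Suppose that $r=3$. As $3\le d\le n$, we can choose $d$ basis vectors with at least one in each block. Let one string consist of the chosen vectors in the first and third blocks, and the other of the chosen vectors in the second block.

Divide the remaining basis vectors arbitrarily into strings of lengths $j_2,\dots,j_s$. Order each string by blocks, and number the basis so that the strings are intervals. In both cases the first two strings overlap. Let $J$ be given by Proposition~\ref{prop:test} for $A=\mathfrak q$ and $I=0$. If $\sigma$ had finite length under $Q=\mathfrak q^\times$, then $\sigma_{1+J,\theta}$ would be finite-dimensional. This contradicts Proposition~\ref{prop:functionals}. \qed

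\begin{remark}
A generic representation has $d=n$. So the two types treated by Bernstein--Zelevinsky are the only proper parabolic subgroups under which all irreducible representations have finite length.
\end{remark}

\begin{remark}
For a maximal parabolic subgroup $Q$, the rank of $X$ gives a filtration of $\sigma|_Q$ with quotients $\ind_{\Aut(X)N}^Q\sigma_X$. The modules $\sigma_X$ are thus the natural substitutes for derivatives. If both blocks have size at least $2$, then Theorem~\ref{thm:main} and Lemma~\ref{lem:length} show that they all have finite length exactly when $d(\sigma)\le3$.
\end{remark}

\begin{remark}\label{rem:geometry}
Let $P$ be a parabolic subgroup of $G=\GL_n$ with $d$ blocks. By the classification in \cite{MWZ}, the condition of Theorem~\ref{thm:main} holds exactly when $G$ has finitely many orbits on $G/P\times G/P\times G/Q$ over an algebraically closed field. The families $d\le2$ and $(d,r)=(3,2)$ also appear in the study by Boos \cite{Boos} of parabolic subgroups with finitely many orbits on the matrices satisfying $X^d=0$. Our proof does not use these results.
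\end{remark}

\subsection{Speh representations}

We end by collecting the consequences for $(k,c)$ models, in the notation of Section~\ref{sec:speh}.

\begin{theorem}\label{thm:speh}
Let $k\ge2$ and $c\ge1$. Let $\tau$ be an irreducible generic representation of $\GL_k(F)$, and put $\sigma=\Delta(\tau,c)$.
\begin{enumerate}
\item The restriction of $\sigma$ to the parabolic subgroup of type $((k-1)c,c)$ has finite length if and only if $k\le3$ or $c=1$.
\item Let $Y\in\Mat_c(F)^{k-1}$. Suppose that $k\le3$, or that $Y_2,\dots,Y_{k-1}$ are invertible. Then $\sigma_{N,\psi_Y}$ and the space of germs $\mathcal G_Y$ have finite length under $L_Y$.
\item If $k\ge4$ and $c\ge2$, then $\sigma_{N,\psi_Y}$ has infinite length under $L_Y$ for some $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $d(\sigma)=k$, part (1) is a special case of Theorem~\ref{thm:main}. For part (2), apply Proposition~\ref{prop:twisted}(i) if $k\le3$, and Proposition~\ref{prop:twisted}(ii) with $d=k$ otherwise. Then recall that $\mathcal G_Y$ is a quotient of $\sigma_{N,\psi_Y}$.

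For part (3), write $[a,b]$ for a string with one basis vector in each of $V_a,\dots,V_b$. Let $X$ be the operator of degree one whose strings are
\[
[1,2],\ [1,k-2],\qquad [3,k],\ [k-1,k],\qquad\text{and } c-2\text{ copies of }[1,k].
\]
Each degree occurs $c$ times, so $X$ corresponds to some $Y$. Use the flag $V_{\le j}$ in Section~\ref{sec:infinite}. As $k\ge4$, the first two strings overlap, and so do the next two. We obtain $c$ rows of size $k$, and the corresponding iterated derivative of $\sigma$ is non-zero.

We have $f(y)=\tr Xy$. Let $I=N-1$, and let $A=\{a\in\mathfrak q:f([a,I])=0\}$. Then $A^\times=\Aut(X)\ltimes N$, and $(A,I)$ satisfies the hypotheses of Proposition~\ref{prop:test}. Also $\theta=\theta_X$ on $N$, because $f(I^2)=0$. Let $J$ be the resulting subalgebra. If $\sigma_X$ had finite length under $\Aut(X)$, then $\sigma_{1+J,\theta}=(\sigma_X)_{1+J,\theta}$ would be finite-dimensional. This contradicts Proposition~\ref{prop:functionals}.
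\end{proof}

\begin{remark}
We have $p(\diag(g,I_{(k-1)c}))=(g,I_c,\dots,I_c)$. So part (2) covers all limit points of the matrices on which the spherical function is computed in \cite{Zelingher}, for every $k$, every $\tau$, and every function in the model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} C.~A.~M. Andr\'e and J.~Dias, \emph{Smooth representations of unit groups of split basic algebras over non-Archimedean local fields}, arXiv:1910.14639.

\bibitem{BKK} K.~Balasubramanian, K.~Kaipa and H.~Khurana, \emph{Twisted Jacquet modules associated to maximal parabolic subgroups and cuspidal representations of $GL(n,q)$}, arXiv:2606.22846.

\bibitem{BZ76} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

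\bibitem{Boos} M.~Boos, \emph{Finite parabolic conjugation on varieties of nilpotent matrices}, Algebr. Represent. Theory \textbf{17} (2014), 1657--1682.

\bibitem{Boyarchenko} M.~Boyarchenko, \emph{Representations of unipotent groups over local fields and Gutkin's conjecture}, arXiv:1003.2742.

\bibitem{CFGiK} Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.

\bibitem{CFGoK} Y.~Cai, S.~Friedberg, D.~Gourevitch and E.~Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2831--2845.

\bibitem{HV} C.~Harshitha and C.~G. Venketasubramanian, \emph{Structure of twisted Jacquet modules of principal series representations of $GL_{2n}(F)$}, arXiv:2512.24737.

\bibitem{Ito} N.~Ito, \emph{On branching laws of Speh representations}, arXiv:2110.14145.

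\bibitem{JPSS} H.~Jacquet, I.~I. Piatetski-Shapiro and J.~A. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{LM} E.~M. Lapid and Z.~Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos. Math. \textbf{156} (2020), 908--945; arXiv:1806.10528.

\bibitem{LP} D.~Liu and D.~Prasad, \emph{Restricting representations of finite and $p$-adic reductive groups to unipotent subgroups}, arXiv:2611.39867.

\bibitem{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999), 97--118.

\bibitem{Prasad} D.~Prasad, \emph{The space of degenerate Whittaker models for $GL(4)$ over $p$-adic fields}, in: Cohomology of arithmetic groups, $L$-functions and automorphic forms, Tata Inst. Fund. Res., 2001.

\bibitem{WZ} K.~Wu and H.~Zhang, \emph{Archimedean Bernstein--Zelevinsky theory and homological branching laws}, arXiv:2509.08719.

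\bibitem{Zelevinsky} A.~V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups. II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\bibitem{Zelingher} E.~Zelingher, \emph{On a Casselman--Shalika type formula for unramified Speh representations}, arXiv:2407.07774.

\end{thebibliography}

\end{document}
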